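# Inverse-degree expansion for small-world networks of spiking neurons: From weak to arbitrary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ noisy FitzHugh–Nagumo (FN) neurons with sigmoid couplings on a network of mean degree $Z$. Hasegawa's dynamical mean-field approximation (DMA) describes this system by a weak-noise Gaussian closure without an error estimate, and predicts that random rewiring lowers the synchronization ratio $S$. We replace the closure by an expansion in inverse powers of the degree. It holds at every noise strength, its coefficients are single-neuron averages, and its remainder is bounded at every order uniformly in $N$. For a small-world ring with rewiring probability $p$ we prove that $(N-1)S=S_0+S_1(p)/Z+O(Z^{-3/2})$, and we give $S_1(p)$ explicitly. Under a nondegeneracy condition, $S_1$ decreases with $p$ when the noise tends to zero at a fixed synapse, as the DMA predicts. When the neurons are subthreshold and transmission relies on rare noise-induced spikes, $S_1$ strictly increases with $p$.

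## I. INTRODUCTION

Rewiring a ring into a small-world (SW) network [1] shortens its paths, destroys short cycles and makes the degrees unequal. Shorter paths have been argued to favor synchronization [2], and unequal degrees to hinder it [3].

Hasegawa [4] examined this competition for noisy FN neurons. His DMA assumes weak noise, Gaussian statistics, small heterogeneity and three distinct kinds of pair correlation. It gives 13 deterministic equations, whose numerical solution shows $S$ decreasing with $p$. He later treated diffusive couplings in the same way [5]. The error of the closure is not controlled.

Later work falls into three groups.

- For linear or linearized dynamics, correlations and synchrony have been written as sums over walks and motifs [6,7]. Formal loop expansions extend this to nonlinear spiking models [8].
- For nonlinear diffusions on graphs, Lacker, Yeung and Zhou [9] obtained sharp entropy bounds on the distance from mean-field theory. Shkolnikov and Yeung [10] proved that global fluctuations have the mean-field Gaussian limit on regular graphs with $Z\gg\sqrt N$. Both papers allow more general interactions than ours, but neither computes the network-dependent correction to the nonlinear dynamics.
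- Rigorous corrections are known to all orders in $1/N$ for all-to-all coupling [11,12], and to first order in $1/N$ for densely interacting heterogeneous finite-state agents [13,14].

The purpose of this paper is to compute the corrections in $1/Z$, with error bounds, for the full nonlinear system and with $N$ allowed to be far larger than $Z$. To our knowledge, no such expansion has been proved before. It is needed for the SW problem, because the effect of $p$ on $(N-1)S$ first appears at order $1/Z$ and is invisible in the mean-field limit.

Section II defines the model and states the expansion for a general network. Section III applies it to regular and SW couplings. Section IV contains the conclusion and discussion. The proofs are in the appendices, and no numerical calculation is used.

## II. SMALL-WORLD NETWORKS OF FN NEURONS

### A. Model and method

The neurons obey

$$dx_i=[F(x_i)-c\,y_i+I(s)+h_i(s)]\,ds+\beta\,dW_i,\qquad dy_i=(b\,x_i-d\,y_i+e_0)\,ds, \tag{1}$$

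$$h_i=w\sum_jA_{ij}\,G(x_j),\qquad G(x)=\frac1{1+e^{-(x-\theta)/\alpha}}. \tag{2}$$

Here $F$ is a cubic with negative leading coefficient, $I$ is a bounded input, $\beta>0$, and the $W_i$ are independent Brownian motions. All neurons start from the same deterministic state. In the notation of Ref. [4], $A_{ij}=c_{ij}/Z$ and $w=JZ$. We hold $w$ and the observation time $t>0$ fixed.

Fix $K\ge1$ and let $Z\geq 1$. We call a network *admissible* if $A$ is symmetric and

$$A_{ii}=0,\qquad 0\le A_{ij}\le \frac KZ,\qquad \sum_jA_{ij}=1+u_i\le K,\qquad \sum_iu_i=0. \tag{3}$$

Every simple graph with mean degree $Z$ and maximal degree at most $KZ$ is admissible. The small parameter is

$$\varepsilon=Z^{-1/2}+\Big(\frac1N\sum_i|u_i|^q\Big)^{1/q}, \tag{4}$$

where $q$ is a finite exponent that depends only on the order of the expansion. Constants $C$ and $O(\cdot)$ bounds may depend on the neuron parameters, $w$, $\beta$, $t$, $K$ and the order. They never depend on $N$, $Z$ or the network.

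With $\Phi=\sum_ix_i(t)$, the quantities of interest are

$$\mu=\frac{\mathbb E\Phi}N,\qquad \gamma=\frac1N\sum_i\mathbb E\,(x_i(t)-\mu)^2,\qquad \chi=\frac{\operatorname{Var}\Phi}N. \tag{5}$$

These are $\mu_1$, $\gamma_{1,1}$ and $N\rho_{1,1}$ of Ref. [4], where the synchronization ratio is defined by

$$(N-1)S=\chi/\gamma-1. \tag{6}$$

The difficulty lies in $\chi$, which sums $N$ covariances per neuron. We first rewrite it as the mean of a one-neuron quantity, by adding a second copy of the noise and an adjoint field.

### B. Equations for the local fields

Let $x[W,h]$ be the voltage of one neuron with noise $W$ and input $h\in L^2[0,t]$. Let $R(s,s')=\delta x(s)/\delta h(s')$ be its response, which vanishes for $s'>s$. Put

$$g=G(x),\qquad \varrho(s)=R(t,s),\qquad Q(s,s')=G'(x(s))R(s,s'),\qquad \pi=\varrho+Q^*z, \tag{7}$$

where $z\in L^2[0,t]$ and the star denotes the adjoint.

Give each neuron, independently of the others, a pair $\omega=(W^1,W^2)$ of Brownian motions with correlation $\vartheta\in[0,1]$. Its field is $f=(h^1,h^2,z^1,z^2)\in(L^2[0,t])^4$. Define $\Theta(\omega,f)=w\,(g^1,g^2,\pi^1,\pi^2)$, where copy $m$ is evaluated at $(W^m,h^m,z^m)$. The network equations are

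$$f_i=\sum_jA_{ij}\,\Theta(\omega_j,f_j). \tag{8}$$

Their $h$ components are two copies of Eq. (2).

The mean field is the unique solution of $\bar f=\mathbb E\,\Theta(\omega,\bar f)$. Let $\mu_0$ and $\gamma_0$ be the mean and variance of $x[W,\bar h](t)$. We use three observables,

$$\phi_\mu=x^1(t),\qquad \phi_\gamma=(x^1(t)-\mu_0)^2,\qquad \phi_\chi=\beta^2\langle\pi^1,\pi^2\rangle ,$$

and write $[\phi]_A=N^{-1}\sum_i\mathbb E\,\phi(\omega_i,f_i)$. Appendix A proves the exact relations

$$\mu=[\phi_\mu]_A,\qquad \gamma=[\phi_\gamma]_A-(\mu-\mu_0)^2,\qquad \chi=\int_0^1[\phi_\chi]_A\,d\vartheta. \tag{9}$$

From now on the integral over $\vartheta$ is understood in every coefficient belonging to $\chi$. All estimates are uniform in $\vartheta$.

### C. Summary of the expansion

A *diagram* $\Gamma$ is a connected multigraph, with self-loops allowed, that carries $r$ marks on its vertices. Let $|\Gamma|$ be its number of edges and $\nu$ its number of independent cycles. Its *order* is $2\nu+r$, and its value on the network is

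$$t_\Gamma(A)=\frac1N\sum_{\text{vertex labels}}\ \prod_{\text{edges }ij}A_{ij}\prod_{\text{marks at }i}u_i .$$

**Theorem 1.** *Let $\phi$ be one of the three observables and let $n\ge1$. There are coefficients $c_\Gamma$, independent of the network, such that every admissible network satisfies*

$$\Big|[\phi]_A-\sum_{\operatorname{order}\Gamma\le n}c_\Gamma\,t_\Gamma(A)\Big|\le C\varepsilon^{n+1}. \tag{10}$$

*Moreover $|t_\Gamma|\le K^{|\Gamma|}\varepsilon^{2\nu+r}$, and $\sum|c_\Gamma|M^{|\Gamma|}<\infty$ for every $M$.*

The leading correction can be summed in closed form. Primes on $\Theta$, $\phi$ and $\Lambda$ denote derivatives in $f$ at $\bar f$. Define

$$\xi=\Theta(\omega,\bar f)-\bar f,\qquad D=\mathbb E\,\Theta',\qquad T(\lambda)=(1-\lambda D)^{-1},$$

$$\psi=T(1)^*\,\mathbb E\phi',\qquad \Lambda=\phi+\langle\psi,\Theta-f\rangle,\qquad \bar\Lambda''=\mathbb E\Lambda'' .$$

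The operator $D$ has spectral radius zero (Appendix A). Hence $T$ is entire in $\lambda$, and so are

$$L(\lambda)=\lambda\,\mathbb E\,\Lambda'[T(\lambda)\xi]+\frac{\lambda^2}2\,\mathbb E\,\bar\Lambda''[T(\lambda)\xi,T(\lambda)\xi], \tag{11}$$

$$H(\lambda)=\frac12\bar\Lambda''[T(\lambda)\bar f,T(\lambda)\bar f]+\langle\psi,D\,T(\lambda)\bar f\rangle . \tag{12}$$

Both are averages over a single neuron driven by the mean field.

**Theorem 2.** *Every admissible network satisfies*

$$[\phi]_A=\mathbb E\,\phi(\omega,\bar f)+\frac1N\operatorname{tr}L(A)+\frac1N\,u^{\mathsf T}H(A)\,u+O(\varepsilon^3). \tag{13}$$

*If $u=0$, the remainder is $O(Z^{-2})$.*

Both theorems are proved in Appendix B. No assumption is made on the size of $\beta$ or $w$, or on the ratio $Z/N$.

### D. Synchronization ratio

Let $\chi_0=\mathbb E\phi_\chi(\omega,\bar f)$. Appendix A shows that $\gamma_0>0$, so we may set

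$$S_0=\frac{\chi_0}{\gamma_0}-1,\qquad L_S=\frac{\gamma_0L_\chi-\chi_0L_\gamma}{\gamma_0^2}=\sum_{k\ge1}\ell_k\lambda^k,\qquad H_S=\frac{\gamma_0H_\chi-\chi_0H_\gamma}{\gamma_0^2}. \tag{14}$$

We have $L(0)=0$, $\operatorname{tr}A=0$ and $|\operatorname{tr}A^k|\le NK^k/Z$ for $k\geq2$. Both corrections in Eq. (13) are therefore $O(\varepsilon^2)$, and $(\mu-\mu_0)^2=O(\varepsilon^4)$. Taking the ratio in Eq. (6), we obtain for small $\varepsilon$

$$(N-1)S=S_0+\frac1N\operatorname{tr}L_S(A)+\frac1N\,u^{\mathsf T}H_S(A)\,u+O(\varepsilon^3). \tag{15}$$

Theorem 1 continues this expansion to any order.

## III. RESULTS

### A. Regular couplings

On a simple $Z$-regular graph, $u=0$ and $\operatorname{tr}A^2=N/Z$. Theorem 2 gives

$$(N-1)S=S_0+\frac1Z\Big[\ell_2+\sum_{k\ge3}\ell_k\,\mathcal C_k\Big]+O(Z^{-2}),\qquad \mathcal C_k=\frac ZN\operatorname{tr}A^k . \tag{16}$$

The number $\mathcal C_3$ is the clustering coefficient of Ref. [4]. It is the only cycle count that the DMA retains, whereas Eq. (16) contains one for each length.

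Equation (16) covers the whole range from local to global coupling. On the complete graph, $\mathcal C_k=1+O(1/Z)$. On a ring with $N\ge Z^2$, Appendix C shows that $\mathcal C_k=B_k+O(k/Z)$, where

$$B_k=\frac1\pi\int_{-\infty}^\infty\Big(\frac{\sin v}v\Big)^kdv,\qquad B_3=\frac34,\quad B_4=\frac23,\ \dots \tag{17}$$

### B. SW couplings

Start from a ring on which each neuron is linked to its $Z$ nearest neighbors, with $Z$ even. Move each link, independently with probability $p$, to a uniformly chosen pair of distinct neurons. Parallel links add.

As in Ref. [4], the number of links is conserved, and the means and variances in Eq. (5) are now taken over both the noise and the network.

**Theorem 3.** *For every $\beta>0$, $w$ and $t$, as $Z\to\infty$,*

$$(N-1)S=S_0+\frac{S_1(p)}Z+O(Z^{-3/2}), \tag{18}$$

$$S_1(p)=\ell_2+H_S(0)\,p(2-p)+\sum_{k\ge3}\ell_kB_k(1-p)^k . \tag{19}$$

*The remainder is uniform in $0\le p\le1$ and $Z^2\le N\le e^Z$.*

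The proof is in Appendix C. The term $p(2-p)$ comes from the degree variance. The factor $(1-p)^k$ is the probability that a ring cycle of length $k$ survives, and for $k=3$ it is the familiar decay of clustering [15].

The function $S_1$ is entire in $p$ and does not depend on $N$. Thus the collapse of the path length, which occurs at $p$ of order $1/(NZ)$ [15], has no effect at this order.

The direction of the effect follows from

$$S_1'(p)=(1-p)\Big[2H_S(0)-\sum_{k\ge3}k\,\ell_kB_k(1-p)^{k-2}\Big]. \tag{20}$$

Both directions occur.

**Theorem 4.** *Fix $w\ne0$ and $t>0$.*

*(a) Fix $\alpha$. Let $\bar h^0$ and $\varrho^0$ be the mean field and the response at $\beta=0$, and suppose that $\langle\varrho^0,\bar h^0\rangle\neq0$. For all small $\beta$, $S_1$ is strictly decreasing on $[0,1]$.*

*(b) Suppose that the uncoupled noise-free neuron satisfies $\max_{[0,t]}x<\theta$. Let $\alpha=\beta^\kappa$ with $\kappa>2$ fixed. For all small $\beta$, $S_1$ is strictly increasing on $[0,1]$.*

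The proof is in Appendix D. Part (a) establishes the conclusion of Ref. [4] for large $Z$ and weak noise. Part (b) shows that this conclusion is not general. By Theorem 3, in case (b) any fixed $p<p'$ satisfy $S(p)<S(p')$ for all large $Z$.

The condition in (a) holds for small $t$, uniformly in $\alpha$, because then $\varrho^0>0$ and $\bar h^0$ has constant sign. For such $t$, a subthreshold neuron with a fixed, sufficiently steep synapse therefore shows both behaviors as $\beta$ alone is varied.

The mechanism is as follows. Unequal degrees give neurons unequal mean inputs. This lowers $S$ by an amount quadratic in the *mean* transmitted signal. Unequal degrees also increase the number of pairs that share an input. This raises $S$ by an amount proportional to the *variance* of that signal. If transmission is an event of small probability $\sigma$, the two effects scale as $\sigma^2$ and $\sigma$, so the second wins. A power series in $\beta$ cannot detect this, because $\sigma$ is exponentially small in $1/\beta^2$.

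## IV. CONCLUSION AND DISCUSSION

We have obtained a theory of noisy FN networks that needs neither weak noise nor a closure hypothesis. Its results are:

1. The mean, the on-site variance and the summed covariance have expansions in the inverse degree to all orders, uniformly in $N$.
2. At leading order the network enters only through $\operatorname{tr}L(A)$ and $u^{\mathsf T}H(A)u$.
3. On SW networks the dependence on $p$ is given by Eq. (19).
4. Rewiring can lower or raise synchrony, and the noise strength can decide which.

The theory has limits. Its coefficients do not depend on $N$, but they are averages over the paths of one neuron, not solutions of 13 ordinary differential equations. We have not evaluated them for the parameters of Ref. [4].

The expansion is asymptotic in $Z$ at fixed time, and its constants grow with $t$. It does not address long times, where path length may matter, or networks with degrees much larger than $Z$. In Theorem 4(b) the effect is exponentially small in $1/\beta^2$, and $Z$ must be taken large after $\beta$ is fixed.

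## APPENDIX A: DERIVATION OF EQ. (9) AND STABILITY

### 1. One neuron

The voltage depends on $(W,h)$ only through $\zeta(s)=\beta W(s)+\int_0^sh$.

**Lemma 1.** *We have $\sup|x|\le C(1+\|\zeta\|_\infty)^3$ and $|R|\le C$. The map $\zeta\mapsto(x,R)$ is smooth in the uniform norm, and each derivative is bounded by a polynomial in $\|\zeta\|_\infty$. These bounds do not depend on $\beta$ or $G$.*

*Proof.* The function $v=x-\zeta$ solves $\dot v=F(\zeta+v)-cy+I$. Since $F'$ is bounded above, $vF(\zeta+v)\le vF(\zeta)+Cv^2$. Gronwall's inequality for $v^2+y^2$ gives the first bound.

The Jacobian $\begin{pmatrix}F'(x)&-c\\ b&-d\end{pmatrix}$ has symmetric part bounded above. Its propagator, whose first entry is $R$, is therefore bounded by a deterministic constant.

Every derivative of $(v,y)$ or of the propagator solves the same linear system, with a source that is polynomial in $x$ and in lower derivatives. Induction completes the proof. ∎

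It follows that $\Theta$ and the observables are smooth in $f$, with derivatives polynomially bounded in $\|\omega\|_\infty$ and the Hilbert norm $|f|$. It also follows that

$$|x[W,h](s)-x[W,\tilde h](s)|\le C\int_0^s|h-\tilde h| . \tag{A1}$$

Picard iteration with Eq. (A1) solves the $h$ part of Eq. (8), and of the mean-field equation, uniquely. The $z$ part is a linear Volterra equation with bounded kernel. On admissible networks, both parts are bounded by deterministic constants.

In the splitting $f=(h,z)$, the operator $D$ is block triangular. Its diagonal blocks are Volterra operators with bounded kernels, so $\|D^k\|^{1/k}\to0$.

### 2. The variance

The first two relations in Eq. (9) are immediate. For the third, add an external input $v_i$ to each neuron. To first order, the total input perturbation $\iota$ solves $\iota_i=v_i+w\sum_jA_{ij}Q_j\iota_j$, and $\delta\Phi=\sum_i\langle\varrho_i,\iota_i\rangle$. Taking adjoints gives

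$$\delta\Phi=\sum_i\langle\pi_i,v_i\rangle,\qquad \pi_i=\varrho_i+Q_i^*z_i,\qquad z_i=w\sum_jA_{ij}\pi_j . \tag{A2}$$

Thus the gradient of $\Phi$ with respect to the white noise of neuron $i$ is $\beta\pi_i$.

The Gaussian covariance identity [16] states that a functional with square-integrable gradient satisfies

$$\operatorname{Var}\Phi=\int_0^1\mathbb E\langle\nabla\Phi(W^1),\nabla\Phi(W^2)\rangle\,d\vartheta . \tag{A3}$$

This proves Eq. (9).

Projection on the first Wiener chaos gives $\gamma_0\ge\beta^2|\mathbb E\varrho|^2$. This is positive, because $\mathbb E\varrho$ is continuous and equals 1 at $s=t$.

### 3. Stability

For a random field $Y$, put $\|Y\|_q=(N^{-1}\sum_i\mathbb E|Y_i|^q)^{1/q}$.

**Lemma 2.** *Let $\|\tilde f\|_q\le C_q$ for every $q$, and let $\Delta_i=\tilde f_i-\sum_jA_{ij}\Theta(\omega_j,\tilde f_j)$. Then $\|\tilde f-f\|_q\le C\|\Delta\|_{2q}$. The same holds with the average over $i$ replaced by the maximum throughout.*

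*Proof.* By Eq. (A1), the difference of the $h$ components obeys

$$|\delta h_i(s)|\le|\Delta_i(s)|+C\sum_jA_{ij}\int_0^s|\delta h_j| .$$

The $k$-fold integration operator has $L^2$ norm at most $t^k/k!$. Iteration therefore gives $|\delta h_i|\le\sum_j(e^{CA})_{ij}|\Delta_j|$ in the $L^2$ norm.

The difference of the $\pi_j$ equals $Q_j^*\delta z_j$ plus a term bounded by $|\delta h_j|$ times a polynomial in $\|\omega_j\|_\infty$ and $|\tilde f_j|$. The same iteration, run backward in time, bounds $\delta z$.

Nonnegative matrices with bounded row and column sums are bounded in both norms. Hölder's inequality completes the proof. ∎

## APPENDIX B: PROOF OF THEOREMS 1 AND 2

We expand the field in trees and classify the terms by coincidences of labels. This kind of counting is familiar from the moment method for message-passing algorithms [17].

### 1. Tree expansion

Let $\Theta_j^{(m)}$ be the $m$th derivative of $\Theta(\omega_j,\cdot)$ at $\bar f$, and let $\tilde D_j=\Theta_j'-D$. Define

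$$\mathcal P_{ij}=\sum_{k\ge0}(A^{k+1})_{ij}D^k,\qquad U_i=\sum_{k\ge0}(A^ku)_i\,D^k\bar f .$$

The symmetric matrix of norms $\|\mathcal P_{ij}\|$ has entries at most $C/Z$ and row sums at most $C$. Also $\|U\|_q\le C\|u\|_q$. Set

$$\eta^1_i=\sum_j\mathcal P_{ij}\xi_j+U_i, \tag{B1}$$

$$\eta^n_i=\sum_j\mathcal P_{ij}\Big(\tilde D_j\eta_j^{n-1}+\sum_{m\ge2}\frac1{m!}\sum_{n_1+\dots+n_m=n}\Theta^{(m)}_j[\eta_j^{n_1},\dots,\eta_j^{n_m}]\Big),\qquad n\ge2. \tag{B2}$$

Each $\eta^n$ is a finite sum over rooted trees. Edges carry $\mathcal P$. Non-root vertices carry $\xi$, $\tilde D$ or $\Theta^{(m)}$, and the factors $U$ are marks on vertices. Call a vertex *centered* if it carries $\xi$ or $\tilde D$. By induction, the numbers of centered vertices and of marks add up to $n$.

**Lemma 3.** *Let $a(\omega)$ be an $m$-linear form whose norm has all moments, and let $n=n_1+\dots+n_m$. Then*

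$$\Big|\frac1N\sum_i\mathbb E\,a(\omega_i)[\eta_i^{n_1},\dots,\eta_i^{n_m}]\Big|\le C\varepsilon^n. \tag{B3}$$

*If $\mathbb Ea=0$, the bound is $C\varepsilon^{n+1}$. The bounds also hold tree by tree, and when some factors $\mathcal P$ are replaced by $A$.*

*Proof.* Join the trees at their common root, and count the root as centered if $\mathbb Ea=0$. Suppose the resulting tree has $v$ centered vertices and $r$ marks. Split the sum over labels according to which labels coincide.

If a centered vertex shares its label with no other vertex, the expectation vanishes by independence and multilinearity. Otherwise, identifying equal labels removes at least $v/2$ vertices and no edges. The resulting connected multigraph has at least $v/2$ independent cycles.

Bound the expected product of vertex norms by a constant. Choose a spanning tree, and bound each edge outside it by $C/Z$. By Hölder's inequality, the remaining sum is at most the geometric mean of $r$ sums, each with the single factor $|U|^r$ at one vertex. Summing from the leaves toward that vertex bounds each of them by $C\|U\|_r^r$. When $r=0$, the same summation gives a constant.

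The total is at most $CZ^{-\lceil v/2\rceil}\|u\|_r^r\le C\varepsilon^{v+r}$. ∎

Take $a$ to be a product of inner products. For every even $q$, Lemma 3 then gives $\|\eta^n\|_q\le C\varepsilon^n$ and $\|A\tilde D\eta^n\|_q\le C\varepsilon^{n+1}$.

Now put $\tilde f=\bar f+\eta^1+\dots+\eta^n$ and Taylor expand $\Theta$. Since $(1-AD)\mathcal P=A$ and $(1-AD)U=u\bar f$, all terms of order at most $n$ cancel in the residual $\Delta$. Three kinds of term remain: $A\tilde D\eta^n$, multilinear terms of total order above $n$, and the Taylor remainder. Each is $O(\varepsilon^{n+1})$, the last two by Hölder's inequality. Lemma 2 yields

$$\|f-\bar f-\eta^1-\dots-\eta^n\|_q\le C\varepsilon^{n+1}. \tag{B4}$$

### 2. Proof of Theorem 1

By Eq. (B4) and Taylor's formula, $[\phi]_A$ equals $\mathbb E\phi(\omega,\bar f)$ plus finitely many averages of the type (B3), up to $O(\varepsilon^{n+1})$.

For each coincidence pattern, the expectation is a fixed multilinear function of the factors $\mathcal P$ and $U$. Möbius inversion on partitions converts a sum over distinct labels into a finite combination of unrestricted sums for coarser patterns.

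Expand $\mathcal P$ and $U$ in powers of $A$. Each edge becomes a path, and each $U$ becomes a path ending in a mark. The coefficients are bounded by products of the norms $\|D^k\|$. This gives a series $\sum c_\Gamma t_\Gamma$ with the stated summability.

The spanning-tree argument of Lemma 3 gives $|t_\Gamma|\le K^{|\Gamma|}Z^{-\nu}\|u\|_r^r$. Only boundedly many values of $\nu$ and $r$ occur, so the diagrams of order above $n$ sum to $O(\varepsilon^{n+1})$. ∎

### 3. Proof of Theorem 2

Summing Eq. (8) over $i$ gives $\sum_if_i=\sum_i(1+u_i)\Theta(\omega_i,f_i)$. Hence, exactly,

$$\sum_i\phi(\omega_i,f_i)=\sum_i\big\{\Lambda(\omega_i,f_i)+u_i\langle\psi,\Theta(\omega_i,f_i)\rangle\big\}. \tag{B5}$$

At $\bar f$ we have $\mathbb E\Lambda=\mathbb E\phi$, and the choice of $\psi$ gives $\mathbb E\Lambda'=0$. Insert Eq. (B4) with $n=2$.

By the centered case of Lemma 3, $\Lambda'[\eta^2]$ and $(\Lambda''-\bar\Lambda'')[\eta^1,\eta^1]$ contribute $O(\varepsilon^3)$. The remaining corrections from $\Lambda$ are

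$$\mathbb E\,\Lambda_i'[\eta_i^1]=\mathbb E\,\Lambda'[\mathcal P_{ii}\xi],\qquad \tfrac12\mathbb E\,\bar\Lambda''[\eta_i^1,\eta_i^1]=\tfrac12\sum_j\mathbb E\,\bar\Lambda''[\mathcal P_{ij}\xi,\mathcal P_{ij}\xi]+\tfrac12\bar\Lambda''[U_i,U_i].$$

In the second term of Eq. (B5), the zeroth order $u_i\langle\psi,\bar f\rangle$ sums to zero. The first order is $u_i\langle\psi,DU_i\rangle+O(|u_i|/Z)$, and the rest averages to $O(\varepsilon^3)$.

Since $A$ is symmetric, averaging these expressions over $i$ gives the trace of Eq. (11) and the quadratic form of Eq. (12).

If $u=0$, use Eq. (B4) with $n=3$. Every discarded tree has $v\ge3$ centered vertices, so it is $O(Z^{-2})$ by the proof of Lemma 3. ∎

## APPENDIX C: PROOF OF THEOREM 3

### 1. Reduction to admissible networks

Each degree is a sum of independent Bernoulli variables, with total mean $Z$. The largest row sum $\Omega$ of $A$ therefore satisfies

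$$\mathbb Ee^{Z\Omega}\le Ne^{(e-1)Z}\le e^{3Z}.$$

So $\Omega$ has bounded moments, and $\Pr(\Omega>20)\le N^{-17}$.

The probability that some pair receives 20 or more moved links is at most $N^2(Z/(N-1))^{20}\le CN^{-8}$. Thus the event $\mathcal G$ that $A$ is admissible with $K=20$ fails with probability $O(N^{-8})$.

For every network, Lemma 1 bounds the second moment of $x_i$ over the noise by $C(1+\Omega)^6$. By the Cauchy–Schwarz inequality, the complement of $\mathcal G$ contributes $O(N^{-3})$ to the network averages of $[\phi_\mu]_A$, $[\phi_\gamma]_A$ and $\chi(A)$.

Rosenthal's inequality gives $\mathbb E\varepsilon^3\le CZ^{-3/2}$. It remains to average Eq. (13) on $\mathcal G$, and to bound the variance of the mean of $\Phi$ across networks.

### 2. Matrix estimates

Let $c^e$ be the adjacency matrix of the final position of link $e$, and let $A_0$ be the normalized ring matrix. Write $A=\bar A+X$, where

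$$\bar A=(1-p)A_0+p\,\frac{\mathbf 1\mathbf 1^{\mathsf T}-\mathrm{Id}}{N-1},\qquad X=\sum_eX_e,\qquad X_e=\frac{c^e-\mathbb Ec^e}Z .$$

The $X_e$ are independent and centered, and $u=X\mathbf 1$.

The matrix $\sum_e(c^e)^2$ is diagonal with the degrees as entries. Hence, as quadratic forms, $\sum_e\mathbb EX_e^2\le1/Z$, and on $\mathcal G$ also $\sum_eX_e^2\le C/Z$.

Let $Y$ be either $\mathrm{Id}$ or $\mathbf 1$, so that its Frobenius norm satisfies $\|Y\|_F^2=N$. Terms belonging to different unordered pairs of links are orthogonal, so

$$\mathbb E\Big\|\sum_{e\ne e'}X_eX_{e'}Y\Big\|_F^2\le2\sum_{e\ne e'}\mathbb E\|X_eX_{e'}Y\|_F^2\le\frac{2N}{Z^2}.$$

Adding the diagonal terms gives $\mathbb E[\|X^2Y\|_F^2;\mathcal G]\le CN/Z^2$.

The entries of $\bar A$ are at most $2/Z$, and its row sums equal 1. It follows that $\mathbb E\|X\bar A\|_F^2\le2N/Z^2$. It also follows that $\mathbb E|\bar AX_e\mathbf 1|^2\le C/Z^3$ for each of the $NZ/2$ links. Together these bounds give

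$$\mathbb E\big[\|X\bar A\|_F^2+\|XA\|_F^2+|Au|^2;\mathcal G\big]\le CN/Z^2 . \tag{C1}$$

### 3. Degree term

Link $e$ ends at neuron $i$ with probability $1-p+2p/N$ if it started there, and with probability $2p/N$ otherwise. Adding the Bernoulli variances gives

$$\mathbb Eu_i^2=\frac{p(2-p)}Z+O\Big(\frac1{NZ}\Big).$$

For $k\ge1$ we have $|u^{\mathsf T}A^ku|\le K^{k-1}|u||Au|$ on $\mathcal G$. Since $H$ is entire, Eq. (C1) yields

$$\frac1N\mathbb E[u^{\mathsf T}H(A)u;\mathcal G]=\frac{H(0)\,p(2-p)}Z+O(Z^{-3/2}). \tag{C2}$$

### 4. Cycle terms

The quantity $Z^2\operatorname{tr}A^2$ equals $NZ$ plus twice the number of ordered pairs of coinciding links. That number has mean $O(Z^2)$. Hence $N^{-1}\operatorname{tr}A^2$ averages to $1/Z+O(1/N)$.

For $k\ge3$,

$$\operatorname{tr}(A^k-\bar A^k)=\sum_{m+m'=k-1}\operatorname{tr}(X\bar A^mA^{m'}).$$

At least two factors follow $X$. Bound $X$ together with the first of them by Eq. (C1). Bound the second by its Frobenius norm, which is at most $K\sqrt{N/Z}$, and the others by their operator norms. This gives

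$$N^{-1}\mathbb E\big[|\operatorname{tr}A^k-\operatorname{tr}\bar A^k|;\mathcal G\big]\le C^kZ^{-3/2}.$$

The eigenvalues of $\bar A$ and $(1-p)A_0$ differ by $p$ on the constant vector and by $p/(N-1)$ elsewhere. Therefore $\operatorname{tr}\bar A^k=(1-p)^k\operatorname{tr}A_0^k+O(k)$.

For $k<2Z$, a closed walk cannot wind around the ring. Then $Z(A_0^k)_{ii}$ is the probability that the sum of $k-1$ steps, uniform on $\{\pm1,\dots,\pm Z/2\}$, again lies in this set.

Couple each step, within distance 1, to a uniform variable on $[-Z/2,Z/2]$. The sum of these variables has density at most $1/Z$. The probability is therefore $B_k+O(k/Z)$, where $B_k$ is the density at zero of a sum of $k$ uniform variables on $[-\frac12,\frac12]$. Fourier inversion gives Eq. (17). For $k\ge2Z$, the same estimate is trivial.

Since $L$ is entire, all these errors can be summed over $k$. With Eq. (C2), this gives the $p$ dependence (19) for each observable, with $L$ and $H$ in place of $L_S$ and $H_S$.

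### 5. Variance across networks

Let $\mathcal M(A)$ be the mean of $\Phi$ over the noise. When $\chi$ is defined over both noise and network, it contains the extra term $N^{-1}\operatorname{Var}\mathcal M(A)$.

Let $A^e$ be $A$ with link $e$ resampled. The Efron–Stein inequality [18] states that

$$\operatorname{Var}\mathcal M\le\tfrac12\sum_e\mathbb E\big(\mathcal M(A)-\mathcal M(A^e)\big)^2 .$$

Cases in which either network is not admissible contribute $O(Z/N)$ in total. Otherwise the segment $A^\tau$ between the two networks is admissible, and Eq. (A2) gives

$$\frac{d\mathcal M}{d\tau}=w\sum_{ij}\dot A_{ij}\,\mathbb E\langle\pi_i,g_j\rangle ,$$

where the expectation is over the noise. The matrix $\dot A$ has at most four nonzero entries. They are off-diagonal, have size $1/Z$, and sum to zero.

Put $\delta_i=(\mathbb E|f_i-\bar f|^2)^{1/2}$. For $i\neq j$, Lemma 1 and the independence of $\omega_i$ and $\omega_j$ show that $\mathbb E\langle\pi_i,g_j\rangle$ equals a fixed constant plus $O(\delta_i+\delta_j)$. The constant cancels in the sum.

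The fields of $A$ solve the equations of $A^\tau$ with residual $O(1/Z)$ at every site, and so do the fields of $A^e$. By the maximum version of Lemma 2, $\delta_i$ varies by $O(1/Z)$ along the segment. Therefore

$$|\mathcal M(A)-\mathcal M(A^e)|\le\frac CZ\Big[\frac1Z+\sum_{i\in e\text{ in }A}\delta_i(A)+\sum_{i\in e\text{ in }A^e}\delta_i(A^e)\Big].$$

By Eq. (B4), $\sum_e\sum_{i\in e}\delta_i(A)^2\le CNZ\varepsilon^2$. Also $A^e$ has the same law as $A$. Hence $N^{-1}\operatorname{Var}\mathcal M=O(Z^{-2})$.

Finally, the averaged mean satisfies $\mu-\mu_0=O(1/Z)$, so its square is negligible in $\gamma$. Taking the ratio $\chi/\gamma$ proves Theorem 3. ∎

## APPENDIX D: PROOF OF THEOREM 4

Since $0<B_k\le1$, Eq. (20) shows that $S_1$ is strictly monotone, with the sign of $H_S(0)$, whenever

$$2|H_S(0)|>\sum_{k\ge3}k|\ell_k| . \tag{D1}$$

### 1. Part (a)

By Lemma 1 and Gronwall's inequality, the mean field and the derivatives at it converge as $\beta\to0$. The variables $\xi$ and $\Lambda'$ are centered, and depend smoothly on $\beta W$ with polynomial bounds. Both are therefore $O(\beta)$ in mean square.

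Consequently $L_\gamma$ and $L_\chi$ are $O(\beta^2)$ on every disk. The prefactor in $\phi_\chi$ gives $H_\chi(0)=O(\beta^2)$.

By Eq. (A3), $\gamma_0/\beta^2\to|\varrho^0|^2$ and $\chi_0/\beta^2\to|\pi^0|^2$. Both limits are positive, because $\varrho^0$ and $\pi^0$ are continuous and equal 1 at $s=t$. Thus the right side of Eq. (D1) stays bounded.

For $\phi_\gamma$, we have $\mathbb E\phi_\gamma'=2\mathbb E[(x(t)-\mu_0)\varrho]\to0$, so $\psi\to0$. Equation (12) then gives $H_\gamma(0)\to\langle\varrho^0,\bar h^0\rangle^2>0$. By Eq. (14), $H_S(0)\to-\infty$, which proves (a). ∎

### 2. Part (b)

*Rare quantities.* We use Schilder's theorem and the contraction principle [19], which applies by Lemma 1. They show that $x[W,0]$ obeys a large deviation principle in the uniform norm, with speed $\beta^{-2}$ and good rate function

$$\mathcal I(v)=\tfrac12\int_0^t(\dot v-F(v)+c\,y_v-I)^2ds .$$

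Here $v(0)=x(0)$, and $y_v$ is the recovery variable driven by $v$.

Let $V=\inf\{\mathcal I(v):\max v\ge\theta\}$. The subthreshold assumption gives $0<V<\infty$. Put $\sigma=e^{-V/\beta^2}$, and write $Y\preceq\sigma^m$ when $\limsup_{\beta\to0}\beta^2\ln|Y|\le-mV$. Powers of $1/\alpha$ and $1/\beta$ do not affect this relation.

For each $\delta>0$,

$$|G^{(m)}|\le C_m\alpha^{-m}G,\qquad G(x)\le\mathbf 1_{\{x\ge\theta-\delta\}}+e^{-\delta/\alpha}.$$

Since $\kappa>2$, the last term is smaller than every power of $\sigma$.

Fix a small $\delta$. As long as $C\int_0^s|\bar h|\le\delta$, Eq. (A1) gives

$$|\bar h(s)|\le|w|\big\{\Pr(\max x[W,0]\ge\theta-2\delta)+e^{-\delta/\alpha}\big\}.$$

The right side tends to zero, so for small $\beta$ the condition persists up to time $t$. The infimum of $\mathcal I$ at level $\theta-2\delta$ tends to $V$ as $\delta\to0$, because the rate function is good. Hence $\bar h\preceq\sigma$ uniformly in time.

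By the same bounds and Hölder's inequality, any factor $G^{(m)}(x)$ multiplied by a polynomial in $\|\beta W\|_\infty$ has expectation $\preceq\sigma$. We call such a factor *rare*.

Split the fields into $h$ and $z$ parts. The part $\xi_h$ is rare, and every $z$ derivative of $\Theta$ or $\phi$ produces a rare factor $Q$. For both $\phi_\gamma$ and $\phi_\chi$, it follows that

$$D_{hz}=0,\qquad D_{hh},\,D_{zz},\,\psi_z,\,\bar\Lambda''_{hz},\,\bar\Lambda''_{zz}\preceq\sigma,\qquad D_{zh},\,\psi_h,\,\bar\Lambda''_{hh}\preceq1. \tag{D2}$$

Also $\bar z\to w\varrho^{\rm u}$ uniformly, where $\varrho^{\rm u}$ is the response of the uncoupled noise-free neuron. Finally, $\chi_0/\gamma_0\preceq1$ and $1/\gamma_0\preceq1$, since $\gamma_0\ge\beta^2|\mathbb E\varrho|^2$.

*Cycle terms.* The coefficient of $\lambda^k$ in Eq. (11) is

$$\mathbb E\Lambda'[D^{k-1}\xi]+\tfrac12\sum_{m+m'=k-2}\mathbb E\bar\Lambda''[D^m\xi,D^{m'}\xi].$$

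For $k\ge3$, expand it in blocks. Each resulting term contains two factors $\preceq\sigma$:

- The first term contains two diagonal blocks of $D$, or one diagonal block and $\xi_h$.
- The $hh$ part of the second term contains a diagonal block and $\xi_h$.
- Every other part contains a small block of $\bar\Lambda''$. Since $m+m'\ge1$, it also contains a diagonal block or $\xi_h$.

At most two factors $D_{zh}$ occur in any term, so the series in $k$ converges geometrically. Hence $\sum_{k\ge3}k|\ell_k|\preceq\sigma^2$.

*Degree term.* Insert Eq. (D2) and $\bar h\preceq\sigma$ into Eq. (12) at $\lambda=0$. Every term is $\preceq\sigma^2$, except $\frac12\mathbb E\phi''_{zz}[\bar z,\bar z]$. This term vanishes for $\phi_\gamma$. For $\phi_\chi$ it equals $\beta^2\mathbb E\langle Q^{1*}\bar z,Q^{2*}\bar z\rangle$, whose integral over $\vartheta$ is $\operatorname{Var}\langle\bar z,g\rangle$ by Eq. (A3). Therefore

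$$\gamma_0H_S(0)-\operatorname{Var}\langle\bar z,g\rangle\preceq\sigma^2 . \tag{D3}$$

*Lower bound.* The functional $\mathcal I$ is continuous in the Sobolev norm $H^1$. We can therefore choose a piecewise linear path $v$ that crosses $\theta$, has no corner or endpoint at that level, and satisfies $\mathcal I(v)<3V/2$.

The function $\varrho^{\rm u}$ has only finitely many zeros. Indeed, along the uncoupled noise-free trajectory it solves the adjoint system

$$\dot\varrho=-F'(x)\varrho-b\varsigma,\qquad \dot\varsigma=c\varrho+d\varsigma,\qquad (\varrho,\varsigma)(t)=(1,0).$$

Its zeros are simple if $b\ne0$, and there are none if $b=0$.

By moving the first crossing time of $v$ slightly, we can thus arrange that $\int\varrho^{\rm u}\,\mathbf 1_{\{v>\theta\}}\,ds\ne0$. Then, for small $\beta$, $|\langle\bar z,g\rangle|$ exceeds a positive constant whenever $x[W,0]$ lies in a fixed small uniform neighborhood of $v$.

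By the large deviation lower bound, this event has probability at least $\sigma^{3/2}$ for small $\beta$. On the other hand, $(\mathbb E\langle\bar z,g\rangle)^2\preceq\sigma^2$. Hence $\operatorname{Var}\langle\bar z,g\rangle\ge\sigma^{3/2}/C$.

By Eq. (D3), $H_S(0)$ is positive and Eq. (D1) holds for all small $\beta$. This proves (b). ∎
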